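# Almost formality in its exact range, and tensor invariants of Poincaré algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorenza, Kawai, Lê and Schwachhöfer proved that an $(r-1)$-connected Poincaré algebra of Hodge type and dimension $n\le 5r-3$ has a minimal model with no operations beyond $m_3$, and is determined by its cohomology and the class $[m_3]$. For every arity $\ell$, we determine exactly which Betti numbers force the corresponding statements, with no hypothesis on dimension or connectivity. We show that the operations of arity between $\lceil \ell/2\rceil+1$ and $\ell$ are encoded by one linear functional. This proves a conjecture of Nagy and Nordström, stated for $n\le5r-2$, in the optimal range $n\le 6r-4$. In that range we also list all homotopy types with a given cohomology ring.

## 1. Results

We work over a field $\mathbb F$ of characteristic zero. A *Poincaré algebra* of dimension $n\ge3$ is a non-negatively graded commutative dg algebra (cdga) $A$ whose cohomology $H$ is finite dimensional, has $H^0=\mathbb F$, and satisfies Poincaré duality with respect to $\int\colon H^n\cong\mathbb F$. It is *$(r-1)$-connected*, for $r\ge2$, if $H^i=0$ for $0<i<r$. We write $\Lambda$ for the free graded commutative algebra and $m_2,m_3,\dots$ for the operations of a minimal $C_\infty$-model.

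An algebra isomorphism $\varphi\colon H(A)\to H(B)$ is an *$\ell$-equivalence* if it intertwines $m_2,\dots,m_\ell$ for some minimal models of $A$ and $B$. Thus a 3-equivalence is an isomorphism matching the Harrison classes $[m_3]$.

### 1.1 Previously known results

The dimension bounds below refer to $(r-1)$-connected algebras or closed manifolds.

- For $n\le5r-3$ there is a model with $m_k=0$ for $k>3$, and $(H,[m_3])$ determines the homotopy type [FKLS]. Crowley and Nordström [CN] had classified this range by the Bianchi–Massey tensor, which is equivalent to $[m_3]$ [FL].
- For $n\le(\ell+2)(r-1)+2$ there is a model with $m_k=0$ for $k>\ell$ (Zhou [Zh], Fiorenza–Lê [FL]). In this range the truncation at arity $\ell$ determines the homotopy type (Lê [Lê]).
- If $b_r=1$, the vanishing extends by two dimensions ([FL]; see also [Ca, MSZ]). If $\ell=3$ and $b_r\le2$, it extends by one [Lê].
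- Nagy and Nordström [NN] introduced the pentagonal tensor. They proved that, together with the Bianchi–Massey tensor, it detects formality for $n\le5r-2$. They conjectured that it classifies homotopy types in that range when the Bianchi–Massey tensor vanishes [NN, Conjecture 1.9].
- Yang and Liu [YL] proved in every dimension that, if the Bianchi–Massey tensor vanishes, then the pentagonal tensor vanishes exactly when some model has $m_3=m_4=0$. With [FL, Lê], this gives the formality criterion up to $6r-4$. They propose the construction of higher tensors.

### 1.2 The exact range

A *Betti vector* is a sequence $b=(b_0,\dots,b_n)$ of non-negative integers with $b_0=1$ and $b_i=b_{n-i}$, and with $b_{n/2}$ even if $n\equiv2\pmod 4$.

Take an alphabet with $b_i$ letters of degree $i-1$ for each $0<i<n$. A *word* is a commutative monomial in these letters, with arbitrary exponents, also for odd letters. A word $w$ of length at least $4$ and degree $n-3$ is *admissible* if it satisfies both of the following conditions.

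**(W1)** Either $w$ involves at least three distinct letters, or $w=x^ay^c$ with $x\neq y$ and $a\ge c\ge2$. In the second case we require that $a+\binom a2|x|+|y|$ is even if $c=2$, and that $|y|$ is odd if $(a,c)=(4,3)$.

**(W2)** If $n$ is even, $b_{n/2}=1$, and $w$ contains the letter $e$ of degree $n/2-1$, then $w=e\,(w')^2$ with $w'$ of odd degree.

Put $\kappa(b)=\sup\{\operatorname{length}(w)-1: w\text{ admissible}\}$, and $\kappa(b)=2$ if no word is admissible.

**Theorem A.** *For every Betti vector $b$ and every $\ell\ge2$, the following are equivalent.*

1. $\kappa(b)\le\ell$.
2. *Every Poincaré algebra with Betti vector $b$ has a minimal $C_\infty$-model with $m_k=0$ for all $k>\ell$.*
3. *The same holds for minimal $A_\infty$-models.*
4. *Every $\ell$-equivalence between such algebras is induced by a weak equivalence.*
5. *Every such algebra having a minimal model with $m_k=0$ for $3\le k\le\ell$ is formal.*

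*Suppose that $\mathbb F=\mathbb Q$, $b_1=0$, and either $n$ is odd or $b_{n/2}$ is even. If $\kappa(b)>\ell$, then (2)–(5) already fail for closed simply connected smooth manifolds.*

For $\ell=3$ this is the main theorem of [FKLS], with its hypotheses replaced by a necessary and sufficient condition on the Betti numbers. For $\ell=2$ it determines which Betti vectors force formality. The arity bounds of §1.1 all follow by inspecting words. Here are three further cases.

- In the $(r-1)$-connected case, let $b_r=1$ and $b_i=0$ for $r<i<s$. An admissible word has two factors of degree at least $s-1$. So $\kappa(b)\le\ell$ whenever $n\le\ell(r-1)+2s$. The bound of [FL] is the case $s=r+1$.
- If $b_1>0$, then $\kappa(b)$ is $2$ or $\infty$. Either formality is forced, or there is no arity bound.
- For $n=4$, formality is forced exactly when $b_1\le1$ or $b_2\le1$.

### 1.3 Tensors in all arities

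We use the bar–cobar description of minimal models [Ka]. Let $W_i=(H^{i+1})^\vee$ for $i\ge0$, and let $L(W)=\bigoplus L^k(W)$ be the free graded Lie algebra. The operation $m_k$ is dual to a derivation $\partial_k$ of degree $-1$ and *arity* $k$, meaning $\partial_kW\subset L^k(W)$. The $C_\infty$-identities say that $\partial=\sum_{k\ge2}\partial_k$ has square zero on the completion of $L(W)$.

Let $U_k$ be the dual of $L^k(W)$ with degrees raised by one, so that $U_1=H^+$. Give $U_k$ *weight* $k$. The Chevalley–Eilenberg algebra is
$$Q=\Lambda(U_1\oplus U_2\oplus\cdots),\qquad D=D_0+\delta_2+\delta_3+\cdots .$$
Here $D_0\colon U_k\to\sum_iU_iU_{k-i}$ is dual to the bracket, and $\delta_i\colon U_k\to U_{k-i+1}$ is dual to $\partial_i$. A minimal model of $A$ is such a differential together with a cdga map $f\colon(Q,D)\to A$ satisfying $[f(x)]=x$ for $x\in U_1$.

A *$j$-stage* is the algebra $K=\Lambda(U_1\oplus\dots\oplus U_j)$ with a differential of this form. It involves only $m_2,\dots,m_j$. A *choice* for $A$ is a cdga map $f\colon K\to A$ with $[f(x)]=x$ for $x\in U_1$.

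**Theorem B.** *Let $A,B$ be Poincaré algebras of any dimension, and identify their cohomology algebras by an isomorphism $\varphi$. Let $\ell\ge2$ and $j=\lceil\ell/2\rceil$. The following are equivalent.*

1. *$\varphi$ is an $\ell$-equivalence.*
2. *There are a $j$-stage $K$ and choices $f\colon K\to A$, $g\colon K\to B$ such that $f^*=g^*$ on all cocycles of weight at most $\ell+1$.*
3. *There are a $j$-stage $K$ and choices $f,g$ such that $\int f^*=\int g^*$ on the cocycles of degree $n$ and weight at most $\ell+1$.*

If $\ell\ge\kappa(b)$, the homotopy type is therefore determined by the operations of arity at most $\lceil\ell/2\rceil$ and one functional on a finite-dimensional space.

For $\ell=4$ we obtain the tensors of [NN, §4]; see also [YL, §2]. Let $E=\ker(\operatorname{Sym}^2H\to H)$, where $H$ includes the unit. A *cochain choice* consists of a linear choice of cocycle representatives $\alpha\colon H\to A$ and a map $\gamma\colon E\to A$ with $d\gamma=\alpha^2$. With Koszul signs:

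- the *uniform triple product* $\mathcal T$ is induced by $\alpha\gamma$ on $\ker(H\otimes E\to\operatorname{Sym}^3H)$;
- the *pentagonal tensor* $\mathcal P$ is induced by $\alpha\gamma^2$ on $\ker(H\otimes\operatorname{Alt}^2E\to\operatorname{Sym}^3H\otimes E)$.

**Corollary B′.** *In every dimension, $\varphi$ is a 4-equivalence if and only if it intertwines $\mathcal T$ and $\mathcal P$ for some cochain choices. If $A,B$ are $(r-1)$-connected and $n\le6r-4$, this holds if and only if $\varphi$ is induced by a weak equivalence. For every $r\geq 2$, the last statement fails for closed manifolds of dimension $6r-3$.*

When the Bianchi–Massey tensor vanishes, there are choices with $\mathcal T=0$. All of them give the same $\mathcal P$, which is a homotopy invariant [NN, Corollary 5.2]. The Nagy–Nordström conjecture asserts that, for $n\le 5r-2$, $\varphi$ is realised exactly when it intertwines these tensors. Corollary B′ proves this, enlarges the range, and removes the vanishing hypothesis.

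### 1.4 All homotopy types up to dimension $6r-4$

Let $H$ be an $(r-1)$-connected Poincaré duality algebra with $n\le6r-4$. Put $h=\lfloor n/2\rfloor$ and $h'=n-h$. Let $G$ be a graded complement to the decomposables of $H^+$ in degrees at most $h$. Let $\pi\colon S=\Lambda G\to H$ be multiplication, and put $R=(\ker\pi)^{\le h'}$.

Form the Koszul complex
$$N=S\otimes\Lambda\bar R,\qquad d\bar\rho=\rho\quad(\rho\in R).$$
Since $\bar R$ starts in degree at least $2r-1$, counting $\bar R$-factors gives
$$H^n(N)=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2 .$$
Put $\lambda_0=\int\pi$ on $\mathcal H_0$.

Let $\Gamma$ be the space of degree zero linear maps $\eta\colon\bar R\to S$. Each extends to an $S$-linear derivation $\iota_\eta$ of $N$. These derivations commute with $d$ and with each other. Define
$$\mathcal B=\{c\in\mathcal H_1:\lambda_0\iota_\eta c=0\ \ \forall\eta\in\Gamma\},\qquad \Gamma_0=\{\eta\in\Gamma:\lambda_0\iota_\eta\mathcal H_1=0\}.$$
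Commutativity gives $\iota_\eta\mathcal H_2\subset\mathcal B$ for $\eta\in\Gamma_0$. For $F\in\mathcal B^\vee$ put
$$\mathcal D_F=\{c\in\mathcal H_2:F(\iota_\eta c)=0\ \ \forall\eta\in\Gamma_0\}.$$
Fix a complement $\mathcal C$ of $\mathcal B$ in $\mathcal H_1$. A *marked algebra* is a cdga $A$ with an algebra isomorphism $H(A)\cong H$.

**Theorem C.** *Every marked algebra $A$ admits a cdga map $f\colon N\to A$, with $[f(x)]=x$ on $G$, such that $\lambda=\int f^*$ vanishes on $\mathcal C$. The restrictions $F=\lambda|_{\mathcal B}$ and $P=\lambda|_{\mathcal D_F}$ do not depend on $f$. They define a bijection*
$$\{\text{marked algebras}\}/\text{marked weak equivalence}\ \longrightarrow\ \{(F,P):F\in\mathcal B^\vee,\ P\in\mathcal D_F^\vee\}.$$
*The formal algebra corresponds to $(0,0)$, and $\mathcal H_2=0$ if $n\le5r-3$. If $n\ge 5$ and $H$ is the rational cohomology of a closed simply connected smooth manifold, then every pair is realised by such a manifold.*

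For $r=2$ this classifies simply connected closed 8-manifolds up to rational homotopy equivalence.

## 2. Preliminaries

We use four known facts.

**(F1)** The cohomology of a free Lie algebra gives $H(Q,D_0)=\mathbb F\oplus U_1$. The operator $D_0$ preserves weight and each $\delta_i$ lowers it. Hence, for each $p\ge1$, the inclusion of $\mathbb F\oplus U_1$ into the part of $(Q,D)$ of weight at most $p$ is a quasi-isomorphism. In particular, the map $(Q,D)\to A$ of a minimal model is a quasi-isomorphism.

**(F2)** Let $V$ have a homogeneous basis of letters. For $k\ge1$ the bracket $L^k(V)\otimes V\to L^{k+1}(V)$ is onto. Its kernel splits by multidegree as $\bigoplus_wC_w$, over the words of length $k+1$. *For $w$ of length at least $4$, $C_w\ne0$ if and only if (W1) holds.*

This is due to Crowley, Ferry and Skopenkov [CFS, Theorems 1.4, 1.5, 1.9, Table 1 and §2.3], where $\dim C_w$ is the multiplicity $m(x_1,\dots,x_r)$. For words in one letter it follows from $L^{\ge3}(x)=0$.

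**(F3)** Call a noncommutative monomial a *string*. The lexicographically least string of a nonzero element of $L^k(V)\subset V^{\otimes k}$ is either a Lyndon string or the square of a Lyndon string of odd degree [BMPZ, Chapter 2]. No proper nonempty prefix of a Lyndon string is also a suffix.

**(F4)** By Sullivan and Barge [Su, Theorem 13.2; Ba], whether a simply connected rational Poincaré algebra of dimension $n\ge5$ models a closed simply connected smooth manifold depends only on its cohomology ring. It does so if $4\nmid n$ or if the intersection form is hyperbolic.

The next lemma is Kadeishvili's inductive construction.

**Lemma 1.** *Every choice on a stage extends to a minimal model.*

*Proof.* Let $f$ be a choice on a $(k-1)$-stage $K$, and put $D'=D_0+\delta_2+\dots+\delta_{k-1}$ on $Q$. Then $D'U_k\subset K$. The operator $D'^2$ is dual to the derivation $(\partial_2+\dots+\partial_{k-1})^2$, which has no component of arity less than $k$. So $D'^2U_k\subset U_1$.

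For $u\in U_k$, the element $f(D'^2u)=df(D'u)$ is exact, and hence $D'^2u=0$. Define $\delta_ku=-[f(D'u)]\in U_1$; this defines $m_k$. Then choose $f(u)$, linearly in $u$, with $df(u)=f(D'u+\delta_ku)$. Continue by induction. ∎

Consequently, the identity of $H$ is an $\ell$-equivalence exactly when $A$ and $B$ admit choices on a common $\ell$-stage.

## 3. Proof of Theorem A

### 3.1 A normal form

Write $W=V\oplus\mathbb Fz$ with $|z|=n-1$. For degree reasons, $z$ does not occur in $\partial W$. Poincaré duality gives
$$\omega:=\partial_2z=\tfrac12\sum_i[v_i,v_i^\#],$$
where $(v_i)$ and $(v_i^\#)$ are homogeneous bases of $V$ and $\sum v_i\otimes v_i^\#$ is graded skew-symmetric. We take the $v_i^\#$ as our letters.

For a derivation $\theta$ of $L(V)$ put
$$c(\theta)=\sum_i\theta v_i\otimes v_i^\#.$$
Then $c$ is a bijection from the derivations of arity $k$ onto $L^k(V)\otimes V$, and it raises degree by $n-2$. By skew-symmetry, $\theta\omega$ is the image of $c(\theta)$ under the bracket.

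The following normal form goes back to Stasheff [St] and, in the language of cyclic models, to Hamilton–Lazarev [HL]. Cyclic models are used for vanishing results in [MSZ, Lê].

**Lemma 2.** *A minimal model can be conjugated, by an automorphism with identity linear part, to one with $\partial z=\omega$. This can be done so that, for each $\ell$, the new $\partial_2,\dots,\partial_\ell$ depend only on the old ones.*

*Proof.* Suppose $\partial z=\omega+u+(\text{longer terms})$, with $u\in L^p(V)$ and $p\ge3$. A fixed right inverse of the bracket gives a derivation $\theta$ of degree $0$ and arity $p-1$ with $\theta\omega=u$. Set $\theta z=0$.

Replacing $\partial$ by $\exp(-\theta)\,\partial\exp(\theta)$ removes $u$ and changes $\partial$ only in arities at least $p$. So the process converges. Steps with $p>\ell$ do not affect arities at most $\ell$. Steps with $p\le\ell$ are determined by those arities. ∎

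In normal form, $\partial^2z=0$ gives $\partial_k\omega=0$ for every $k$. Therefore
$$c(\partial_k)\in\bigoplus C_w,\quad\text{summed over words of length }k+1\text{ and degree }n-3. \tag{1}$$

### 3.2 A single middle class

When $b_{n/2}=1$, the equation $\partial^2=0$ imposes a further restriction. Let $e$ be the letter of degree $n/2-1$.

**Lemma 3.** *Let $b_{n/2}=1$. Let $\theta\ne0$ be a derivation of $L(V)$ of degree $-1$ and arity $k\ge2$, with $\theta\omega=0$ and $\theta^2=0$. Then some word occurring in $c(\theta)$ satisfies (W2).*

*Proof.* We may assume that every word in $c(\theta)$ contains $e$. Let $X$ be the set of letters of degree less than $|e|$. Since $n-3-|e|<|e|$, all other factors of these words lie in $X$. Thus
$$c(\theta)=u\otimes e+\sum_{x\in X}p_x\otimes x,$$
where $u\in L^k(X)$ and each $p_x\in L^k(X,e)$ is linear in $e$. It follows that $\theta X=0$, that $\theta e$ is a nonzero scalar times $u$, and that each $p_x$ is a value of $\theta$. In particular $\theta p_x=0$.

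The part of $L(X,e)$ linear in $e$ is generated by $e$ under the adjoint action of the tensor algebra $T(X)$. It is free, because $q\cdot e$ equals $qe$ plus strings not ending in $e$. The relation $[u,e]+\sum[p_x,x]=0$ therefore shows that $u=0$ if and only if all $p_x=0$. So $u\ne0$ and some $p_x\ne0$.

Let $\bar u$ be the least string of $u$, and suppose it is Lyndon. Write $p_x$ as a combination of strings $\alpha e\beta$ of length $k$. The least string of $\theta(\alpha e\beta)$ is $\alpha\bar u\beta$, which has length $2k-1$. Two occurrences of $\bar u$ in it would overlap, which (F3) excludes. So distinct pairs $(\alpha,\beta)$ give distinct least strings. Hence $\theta p_x\ne0$, a contradiction.

By (F3), $\bar u$ is the square of a string of odd degree. The word underlying $\bar ue$ occurs in $c(\theta)$ and satisfies (W2). ∎

### 3.3 Sufficiency

Assume $\kappa(b)\le\ell$. We claim that every model in normal form has $\partial_k=0$ for $k>\ell$. Unless $b_{n/2}=1$, this follows from equation (1) and (F2). So let $b_{n/2}=1$ and $\partial|_V\neq0$.

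*Case $b_1=0$.* All letters have positive degree, so there is a largest $k$ with $\partial_k|_V\ne0$. This component has square zero on $L(V)$. If $k>\ell$, Lemma 3 and (F2) give an admissible word of length $k+1$, a contradiction.

*Case $b_1>0$.* Let $t$ be a letter of degree $0$. The lowest nonzero component of $\partial|_V$ has square zero. Lemma 3 gives a word $w$ of degree $n-3$ and length at least $3$ that satisfies (W2) and has $C_w\ne0$.

Since $[t,t]=0$, we have $C_{t^{a+1}}=C_{t^ay}=0$ for $a\ge2$. So $w$ has at least two factors different from $t$. If $w$ does not contain $e$, then $wt^i$ satisfies (W1) for infinitely many $i$. If $w=e(w')^2$ with $w'$ odd, then $wt^{2i}$ involves three distinct letters and satisfies (W2) for all $i\ge1$. In both cases $\kappa(b)=\infty$, a contradiction.

The claim gives (2), and hence (3). If two minimal models agree through arity $\ell$, then so do their normal forms, by Lemma 2. By the claim these normal forms are equal. We obtain quasi-isomorphisms $A\leftarrow(Q,D)\to B$ inducing the given identification of cohomology. This proves (4). Taking $B=H(A)$ gives (5).

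### 3.4 Necessity

Let $w$ be admissible of length $k+1$, with $k>\ell$. Choose an involution $x\mapsto x^*$ of the alphabet with $|x|+|x^*|=n-2$. Choose it with one fixed letter $e$ if $n$ is even and $b_{n/2}$ is odd, and with no fixed letter otherwise. A fixed letter has odd degree, since then $4\mid n$. Put
$$\omega=\sum_{\text{pairs }\{x,x^*\}}[x,x^*]+\tfrac12[e,e],$$
omitting the last term if there is no fixed letter. This element is nondegenerate.

As $|w|<n-2$, the word $w$ never contains both members of a pair, and it has at most one factor of degree $n/2-1$. Unless $b_{n/2}=1$, we can therefore arrange that $w$ contains no fixed letter. We construct $\theta\neq0$ with $c(\theta)\in C_w$ and $\theta^2=0$.

*If $w$ contains no fixed letter,* take any nonzero element of $C_w$, using (F2). The corresponding $\theta$ kills the letters of $w$ and maps $V$ into the Lie algebra they generate. Hence the derivation $\theta^2$ vanishes.

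*Otherwise $w=e(w')^2$* with $w'$ of odd degree. By (W1), $w'$ involves at least two distinct letters. Writing its factors in increasing order gives a Lyndon string, so there is a Lie element $a\ne0$ of multidegree $w'$. Then $[a,a]=2a^2\neq0$.

Write $a=\sum_xxq_x$ in the tensor algebra. We have
$$[[a,a],e]=2[a,[a,e]]=2\sum_x[x,\,q_x\cdot[a,e]].$$
So, with the signs given by graded antisymmetry,
$$[a,a]\otimes e+\sum_x\pm2\,(q_x\cdot[a,e])\otimes x\ \in C_w .$$
The corresponding $\theta$ satisfies $\theta e=[a,a]$ and $\theta x^*=\pm2\,q_x\cdot[a,e]$, and it kills the other letters. The identity $[a,[a,a]]=0$ gives $\theta^2=0$.

In either case set $\partial z=\omega$ and $\partial|_V=\theta$. Then $\partial^2=0$. By (F1), $A=(Q,D)$ is a Poincaré algebra with Betti vector $b$. Its model has only two nonzero operations on $H^+$: the product, with values in $H^n$, and $m_k$.

In any minimal $A_\infty$-structure on $H$, degrees force $H^+$ to be a subalgebra and $H^n$ to be an ideal of $H^+$. Degrees also force every $A_\infty$-isomorphism to induce one of $H^+/H^n$. In our model, the first nonzero operation on this quotient has arity $k$. That arity is an isomorphism invariant of minimal $A_\infty$-algebras.

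Hence every minimal $A_\infty$-model of $A$ has $m_k\ne0$. So (3) and (5) fail, and therefore so do (2) and (4). If there is no fixed letter and $4\mid n$, the intersection form is hyperbolic. The assertion about manifolds follows by applying (F4) to $A$ and $H(A)$. ∎

## 4. Proofs of Theorem B and Corollary B′

Yang and Liu [YL] detect the class of $m_4$, when $m_3=0$, by linearising the bar–cobar model and applying Poincaré duality. We use a relative form of this idea. Over the $j$-stage, the whole extension problem up to arity $2j$ is linear.

### 4.1 Proof of Theorem B

**(1) ⇒ (2).** Take choices $f,g$ on a common $\ell$-stage $K'$, and let $K\subset K'$ be its $j$-stage. Extend $f$ to a minimal model $(Q,D)$.

Let $Z\in K$ be a cocycle of weight at most $\ell+1$. By (F1), $Z=x+D\xi$ with $x\in\mathbb F\oplus U_1$ and $\xi$ of weight at most $\ell+1$. Thus $\xi\in K'\oplus U_{\ell+1}$.

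The component of $D\xi$ in $U_1U_\ell$ comes only from the $U_{\ell+1}$-component of $\xi$. It does so through the injective map dual to the bracket $W\otimes L^\ell(W)\to L^{\ell+1}(W)$. Since $j<\ell$, the cocycle $Z$ has no component in $U_1U_\ell$. So $\xi\in K'$, and $f^*Z=x=g^*Z$.

**(2) ⇒ (3)** is immediate.

**(3) ⇒ (1).** By Lemma 1, extend $f$ and $g$ to minimal models $Q^A=(Q,D^A)\to A$ and $Q^B=(Q,D^B)\to B$. Put $Y=U_{j+1}\oplus\dots\oplus U_\ell$. It suffices to extend $g\colon K\to B$ to the $\ell$-stage $(K\otimes\Lambda Y,D^A)$.

*Step 1: the problem is linear.* Since $\ell\le2j$, we have $D^AY\subset K\oplus(K\otimes Y)$. So $M=K\oplus(K\otimes Y)$ is a dg $K$-submodule of $Q^A$. Its quotient $\bar M=M/K$ is semifree on $Y$. The component of $D^A$ from $K\otimes Y$ to $K$ is a degree one cocycle $o\in\operatorname{Hom}_K(\bar M,K)$.

A cdga extension of $g$ is the same thing as an extension to a $K$-linear chain map $M\to B$. It exists exactly when $g\circ o$ is a coboundary in $\operatorname{Hom}_K(\bar M,B)$.

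*Step 2: duality.* Extend $\int$ to a functional on $B^n$ vanishing on coboundaries. Poincaré duality says that the induced $B$-module map $B\to B^\vee[-n]$ is a quasi-isomorphism. Since $\bar M$ is semifree, we get quasi-isomorphisms
$$\operatorname{Hom}_K(\bar M,B)\to(B\otimes_K\bar M)^\vee[-n]\to(Q^B\otimes_K\bar M)^\vee[-n].$$
So $g\circ o$ defines a functional on $H^{n-1}(Q^B\otimes_K\bar M)$, and we must show that it is zero. On a cocycle $\xi$ lying in the subcomplex $\bar M$, its value is $\pm\int g(o(\xi))$.

*Step 3: every class has a representative of weight at most $\ell+1$.* Filter $Q^B\otimes_K\bar M=Q\otimes Y$ by total weight. Filter the graded piece of weight $p$ further by the weight $k$ of the $Y$-factor. This second filtration is finite, and its graded pieces are
$$(Q^{(p-k)},D_0)\otimes U_k,\qquad j<k\le\ell,$$
where $Q^{(i)}$ is the part of weight $i$. By (F1), these are acyclic when $p\ge\ell+2$. So the weight of any cocycle can be lowered to at most $\ell+1$ by subtracting coboundaries.

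*Step 4: evaluation.* Let $\xi$ be such a representative, of degree $n-1$. Its coefficients in $Q$ have weight at most $\ell-j\le j$, so they lie in $K$. Thus $\xi$ is a cocycle of $\bar M$.

Regard $\xi$ as an element of $Q^A$. Then $Z=o(\xi)=D^A\xi$ is a cocycle of $K$ of degree $n$ and weight at most $\ell+1$. It is exact in $Q^A$, so $\int f^*Z=0$. By (3), $\int g^*Z=0$. The functional of Step 2 therefore vanishes. ∎

### 4.2 Proof of Corollary B′

Let $K=\Lambda(U_1\oplus U_2)$ be the 2-stage of $H$. Sending the unit of $H$ to $1$ identifies $\operatorname{Sym}^iH$ with $\Lambda^{\le i}U_1$. The differential maps $U_2$ isomorphically onto
$$E=\{q-m_2(q):q\in\Lambda^2U_1\}.$$
So a cochain choice is the same as a choice $f\colon K\to A$. The tensor $\mathcal T$ is $f^*$ on the cocycles in $\Lambda^{\le1}U_1\otimes U_2$. The tensor $\mathcal P$ is $f^*$ on the cocycles in $\Lambda^{\le1}U_1\otimes\Lambda^2U_2$. These cocycles have weight at most $5$. By Theorem B, a 4-equivalence intertwines $\mathcal T$ and $\mathcal P$ for some choices.

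For the converse we need one lemma.

**Lemma 4.** *The cocycles in $\Lambda U_1\otimes U_2$ are generated over $\Lambda U_1$ by those in $\Lambda^{\le1}U_1\otimes U_2$.*

*Proof.* Use induction on the polynomial degree $p$ of the coefficients, the case $p\le1$ being trivial. Identify $U_2$ with $\Lambda^2U_1$, up to shift. The leading part of a cocycle lies in the kernel of the multiplication $\Lambda^pU_1\otimes\Lambda^2U_1\to\Lambda^{p+2}U_1$. This kernel equals
$$\Lambda^{p-1}U_1\cdot\ker(U_1\otimes\Lambda^2U_1\to\Lambda^3U_1),$$
because $S_p\times S_2$ and the permutations of the last three positions generate $S_{p+2}$.

An element of the last kernel gives an element of $U_1\otimes U_2$ whose differential lies in $\Lambda^{\le2}U_1$. That differential maps to zero in $H$, so it lies in $E=DU_2$. We can therefore correct the element by a term in $U_2$ to obtain a cocycle. Subtracting multiples of such cocycles lowers $p$. ∎

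The differential of $K$ lowers the number of $U_2$-factors by exactly one. So a cocycle of weight at most $5$ is the sum of a polynomial in $U_1$, a cocycle linear in $U_2$, and a cocycle in $\Lambda^{\le1}U_1\otimes\Lambda^2U_2$. The values of $f^*$ on these are determined, respectively, by the ring $H$, by $\mathcal T$ (Lemma 4), and by $\mathcal P$. Theorem B now gives the first assertion.

If $A$ is $(r-1)$-connected and $n\le6r-4$, every word of length at least $6$ has degree at least $6r-6>n-3$. So $\kappa(b)\le4$, and Theorem A realises every 4-equivalence. Conversely, a weak equivalence induces a 4-equivalence, because a map from the Sullivan algebra $(Q,D)$ lifts up to homotopy along quasi-isomorphisms.

Finally, let $n=6r-3$ and $b_r=b_{n-r}=3$, with the other intermediate Betti numbers zero. The word $x_1^2x_2^2x_3^2$ in the letters of degree $r-1$ is admissible. By Theorem A there is a 4-equivalence between closed manifolds that is not realised. ∎

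## 5. Proof of Theorem C

The method of truncating at half the dimension comes from Kreck–Triantafillou [KT] and Crowley–Nordström [CN]. We prove the form that we need.

We have $h'\le3r-2$, while $G\cdot\bar R$ and $\Lambda^2\bar R$ vanish in degrees below $3r-1$. So $H^i(N)=(S/R)^i$ for $i\le h'$. Therefore
$$\pi\colon H^i(N)\to H^i\ \text{ is bijective for }i\le h\text{ and injective for }i=h'. \tag{2}$$

Let $\Omega$ be the set of functionals $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ on $H^n(N)$ whose first component is $\int\pi$. The additive group $\Gamma$ acts on $\Omega$ by
$$\lambda\circ\exp\iota_\eta=\bigl(\lambda_0,\ \lambda_1+\lambda_0\iota_\eta,\ \lambda_2+\lambda_1\iota_\eta+\tfrac12\lambda_0\iota_\eta^2\bigr). \tag{3}$$
We first identify the marked weak equivalence classes with $\Omega/\Gamma$.

### 5.1 The orbit of a marked algebra

A cdga map $f\colon N\to A$ with $[f(x)]=x$ on $G$ exists, because $R\subset\ker\pi$. Let $g$ be another such map. The restrictions of $f$ and $g$ to $S$ are homotopic. By homotopy extension for the relative Sullivan algebra $S\subset N$, we may assume that they are equal.

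Then $g(\bar\rho)-f(\bar\rho)$ is a cocycle of degree at most $h$. So it equals $f(\eta\bar\rho)+d\beta_\rho$, for some $\eta\in\Gamma$ and some $\beta_\rho$ linear in $\rho$. The formula
$$\bar\rho\mapsto f(\bar\rho+\eta\bar\rho)+d(t\beta_\rho)\in A\otimes\Lambda(t,dt)$$
defines a homotopy from $f\circ\exp\iota_\eta$ to $g$, constant on $S$. Thus the orbit of $\int f^*$ depends only on $A$. It is preserved by marked quasi-isomorphisms, since we can compose $f$ with them.

### 5.2 Adjoining generators

Let $J$ be a cdga of finite type with $J^0=\mathbb F$ and $J^1=0$. Let $J'=J\otimes\Lambda Y$, where $Y$ has a finite basis $y_a$ in a single degree $j\ge h'\ge2$ and $dY\subset J$. We use two kinds of extension.

**(a)** Suppose $dY=0$ and $j>n/2$. Then cohomology is unchanged below degree $j$, and
$$H^j(J')=H^j(J)\oplus Y,\qquad H^n(J')=H^n(J)\oplus\bigl(H^{n-j}(J)\otimes Y\bigr).$$

**(b)** Suppose $Y\to H^{j+1}(J)$ is injective. Then cohomology is unchanged in degrees at most $j$, and $H^{j+1}(J')=H^{j+1}(J)/[dY]$. Moreover, the following sequence is exact:
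$$H^{n-j-1}(J)\otimes Y\xrightarrow{\ p\otimes y\,\mapsto\,p[dy]\ }H^n(J)\to H^n(J')\xrightarrow{\ \sigma\ }H^{n-j}(J)\otimes Y. \tag{4}$$

To prove (4), write a cocycle of degree $n$ as $p+\sum p_ay_a+q$, with $p,p_a\in J$ and $q\in\Lambda^2Y$. The coefficient of $y_a$ in its differential shows that $d(\partial q/\partial y_a)$ is exact in $J$. By injectivity, $q=0$, and then each $p_a$ is closed. Define $\sigma$ by $\sum[p_a]\otimes y_a$. That $\sigma$ is well defined and (4) is exact now follows from $J'^{\,n-1}=J^{n-1}\oplus(J^{n-j-1}\otimes Y)$.

Neither kind of extension changes cohomology in degrees at most $h$.

### 5.3 The orbit determines the marked algebra

Suppose $A$ and $B$ give the same orbit. After composing with some $\exp\iota_\eta$, we have maps $f,g$ from $J=N$ to $A,B$ with this property:

$(*)$ $f^*$ and $g^*$ are bijective in degrees at most $h$, and $\int f^*=\int g^*$ on $H^n(J)$.

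Property $(*)$ implies $\ker f^*=\ker g^*$. Indeed, in degree $i\ge h'$ both kernels equal the annihilator of $H^{n-i}(J)$ under the common pairing.

We enlarge $J$ for $j=h',h'+1,\dots$, preserving $(*)$. At the start of step $j$, the map $f^*$ is bijective below degree $j$ and injective in degree $j$. For $j=h'$ this holds by (2).

First adjoin closed generators of degree $j$, mapping under $f$ to representatives of a basis of a complement of $f^*H^j(J)$. None are needed if $j=n/2$. By duality in $B$, choose cocycles $g(y_a)$ with
$$\int g(p)g(y_a)=\int f(p)f(y_a)\qquad\text{for all }[p]\in H^{n-j}(J).$$
By (a), property $(*)$ persists.

Next make an extension of type (b) that kills the common kernel in degree $j+1$, and extend $f$ and $g$ over it. By (4), we have $\int f^*-\int g^*=\mu\circ\sigma$ for some functional $\mu$ on $H^{n-j}(J)\otimes Y$. Since $n-j\le h$, duality gives cocycles $\beta_a\in B^j$ with $\int g(p)\beta_a=\mu([p]\otimes y_a)$. Replacing $g(y_a)$ by $g(y_a)+\beta_a$ restores $(*)$.

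On the union of these extensions, $f$ is a quasi-isomorphism. So is $g$, because $g^*$ is injective and the Betti numbers agree. The algebra automorphism $g^*(f^*)^{-1}$ of $H$ preserves $\int$ and is the identity in degrees at most $h$. By duality it is the identity. So $A$ and $B$ are equivalent as marked algebras.

### 5.4 Every orbit occurs

Let $\lambda\in\Omega$, and start with $J=N$. Let $\Theta_i\colon H^i(J)\to H^{n-i}(J)^\vee$ be given by the pairing $\lambda(xy)$. By (2), $\Theta_{h'}$ is injective. For $j=h',h'+1,\dots$, assume that $\Theta_j$ is injective and make two extensions.

First adjoin closed generators of degree $j$ corresponding to a complement of the image of $\Theta_j$. None are needed if $j=n/2$. Extend $\lambda$ by evaluation on the new summand in (a). Now $\Theta_j$ is bijective.

Next kill $\ker\Theta_{j+1}$ by an extension of type (b). By the definition of this kernel, $\lambda$ vanishes on the image of the first map in (4). So $\lambda$ extends to $H^n(J')$. Now $\Theta_{j+1}$ is injective, and the $\Theta_i$ with $h'\le i\le j$ are unchanged.

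The union $A$ is therefore a Poincaré algebra with orientation $\lambda$. Define a linear isomorphism $\psi\colon H(A)\to H$ by $\pi$ in degrees at most $h$, and by duality in higher degrees. Then $\int\psi(x)\psi(y)=\lambda(xy)$ whenever $|x|+|y|=n$.

We claim that $\int\psi(x)\psi(y)\psi(v)=\lambda(xyv)$ whenever the degrees sum to $n$. If all three degrees are at most $h$, this is the equation $\lambda_0=\int\pi$. Otherwise we may assume $|v|>h$. Then $|xy|\le h$, so $\psi(xy)=\psi(x)\psi(y)$, and the claim follows.

By nondegeneracy of the pairing, $\psi$ is multiplicative. So $(A,\psi)$ is a marked algebra, and the inclusion $N\subset A$ yields the functional $\lambda$.

### 5.5 The orbits

As $\eta$ runs through $\Gamma$, the functional $\lambda_0\iota_\eta$ runs through the annihilator of $\mathcal B$ in $\mathcal H_1^\vee$. By (3), $F=\lambda_1|_{\mathcal B}$ is constant on orbits, and every orbit contains an element vanishing on $\mathcal C$.

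Two such elements of one orbit have the same $\lambda_1$, so they differ by some $\eta\in\Gamma_0$. For $\eta\in\Gamma_0$ we have $\lambda_0\iota_\eta^2=0$, and $\lambda_2$ changes by $F\iota_\eta$. These changes fill out the annihilator of $\mathcal D_F$ in $\mathcal H_2^\vee$. Hence the orbits correspond bijectively to the pairs $(F,P)$.

For $A=H$ we can take $f(\bar R)=0$, which gives $(0,0)$. If $n\le5r-3$, the degree $n$ part of $S\otimes\Lambda^2\bar R$ lies in $\Lambda^2\bar R$. The differential is injective there, so $\mathcal H_2=0$. The assertion about manifolds follows from (F4). ∎
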